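\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\Large {\bf Gravitational Coupling and the Decay Rate\\ of the Cosmological Constant}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We determine when, and how fast, a conformally coupled vacuum energy decays in an expanding universe. The model may contain any number of scalar fields, positive potential terms, coupled fluids and axions. Each component defines a vector in an auxiliary Minkowski space. We prove that the longest timelike vector in their convex hull fixes the late-time behavior of every expanding solution, for constant or asymptotically constant couplings. For constant couplings this yields a necessary and sufficient condition for vacuum decay, the decay exponent, and the optimal order of the correction to the power law. We also sharpen a recent finite-time bound on vacuum relaxation. Finally, we show that the conjecture of Shiu, Tonioni and Tran, that the attractor is the least decelerating critical point, holds for potentials and uncoupled fluids but fails in the presence of axions.
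\end{abstract}

\section{Introduction}
Vacuum energy poses two questions for cosmology. Its observed density lies far below the value expected from field theory \cite{wein}, and it happens to be comparable with the present density of matter. One response to the first question is to let a large initial value relax during the expansion \cite{dolgov}.

Bisabr \cite{b18} proposed that the relaxation arises because the vacuum couples to a metric $A^2(\varphi)g_{\mu\nu}$ rather than to $g_{\mu\nu}$. He obtained $\rho_\Lambda\propto a^{\epsilon}$ from the relation $\varphi=\sigma M_p\ln a$. This relation was not derived from the scalar equation, and $\sigma$ and $\epsilon$ were left undetermined. A recent sequel \cite{b26} computes them at the linearly stable fixed points of a model with one field, an exponential potential and no matter. It also bounds the relaxation that can occur in a finite time.

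Fixed points and their linear stability are known for many related models \cite{clw,amen,abn,st}. Global results are scarcer. Alho, Lim and Uggla \cite{alu} gave the complete dynamics of one field with one exponential potential and one uncoupled fluid. Shiu, Tonioni and Tran \cite{stt1,stt2} proved global convergence for sums of positive exponentials without fluids, allowing axions whose couplings are anti-aligned with the potential. For general systems of scalars, axions and fluids they conjectured that the attractor is the critical point with the smallest $-\dot H/H^2$ \cite{stt2}, and they later relied on this expectation for coupled dark matter \cite{stt3}.

In this work we find the global attractor with no restriction on the number of fields and components, or on the rank and alignment of the couplings. Degenerate cases, where linearization is inconclusive, are included. The power law of \cite{b18} then follows from the dynamics, with a computed exponent. As illustrations we treat $f(R)$ gravity and Brans-Dicke (BD) theory.

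\section{Field Equations}
We set $M_p=1$ and take $n$ canonical scalars $\varphi\in\mathbb{R}^n$ with the action
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\frac12R-\frac12\nabla_\mu\varphi\cdot\nabla^\mu\varphi-V(\varphi)\Big\}+\sum_i S_i(A_i^2(\varphi)g_{\mu\nu},\psi_i).
\label{action}
\end{equation}
Each sector has its own coupling $\beta_i=\partial_\varphi\ln A_i$. The potential is zero or a finite sum of positive terms $V_k$, with slopes $\lambda_k=-\partial_\varphi\ln V_k$. In addition to Einstein's equations we have
\begin{equation}
\Box\varphi-\partial_\varphi V=-\sum_i\beta_i\,g^{\mu\nu}T^{i}_{\mu\nu},\qquad
\nabla^\mu T^i_{\mu\nu}=(\beta_i\cdot\nabla_\nu\varphi)\,g^{\alpha\mu}T^i_{\alpha\mu}.
\end{equation}
A vacuum sector has the density $\rho_\Lambda\propto A^4$. We also allow axions $\vartheta$, which enter only through a term $-\frac12e^{-\kappa\cdot\varphi}(\nabla\vartheta)^2$ in the Lagrangian. Two standard theories have $n=1$ and a constant coupling shared by all sectors.

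\subsection{$f(R)$ Gravity}
Here $A^{-2}=f'(R)$, $\beta=-1/\sqrt6$ and $V=(Rf'-f)/2f'^2$ \cite{sf}. For $f=f_0R^{\nu}$ with $f_0,R>0$ and $\nu>2$, the potential is a positive exponential with
\begin{equation}
\lambda=\sqrt{\frac23}\,\frac{\nu-2}{\nu-1}.
\label{fr}
\end{equation}

\subsection{Scalar-Tensor Gravity}
BD theory \cite{bd} with $\omega_{BD}>-3/2$ has $\beta=-1/\sqrt{4\omega_{BD}+6}$. In a general scalar-tensor theory $\beta$ depends on $\varphi$, and we allow for this below.

\section{Cosmological Setting}
Consider a flat Friedmann-Robertson-Walker (FRW) universe with $H>0$ initially. By a \emph{component} we mean a fluid, a vacuum sector, a term of $V$ or an axion that has a positive density $\rho_i$. There are finitely many components, and at least one. To each we assign a vector $v_i=(s_i,b_i)\in\mathbb{R}\times\mathbb{R}^n$:
\begin{center}
\begin{tabular}{lcc}
\hline
component & $s_i$ & $\sqrt6\,b_i$\\
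\hline
fluid with equation of state $\omega_i\in[-1,1]$ & $(1-\omega_i)/2$ & $-(1-3\omega_i)\beta_i$\\
vacuum & $1$ & $-4\beta_i$\\
term of the potential & $1$ & $\lambda_i$\\
axion, $\rho_i\propto e^{\kappa\cdot\varphi}a^{-6}$ & $0$ & $-\kappa$\\
\hline
\end{tabular}
\end{center}
Negative spatial curvature can be included as a component with vector $(2/3,0)$. We assume that the $v_i$ are bounded, and we speak of \emph{constant couplings} when they are constant. With $\rho=\sum_i\rho_i$, the field equations are
\begin{align}
3H^2&=\tfrac12|\dot\varphi|^2+\rho, &
\dot H&=-\tfrac12|\dot\varphi|^2-\sum_i(1-s_i)\rho_i,\label{fried}\\
\ddot\varphi+3H\dot\varphi&=\sqrt6\sum_ib_i\rho_i, &
\dot\rho_i&=-\big[6H(1-s_i)+\sqrt6\,b_i\cdot\dot\varphi\big]\rho_i .\label{kg}
\end{align}
Take $a=1$ and $\varphi=\varphi_0$ initially, and put
\[
N=\ln a,\quad y=\frac{\varphi-\varphi_0}{\sqrt6},\quad x=\frac{dy}{dN},\quad
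\Omega_i=\frac{\rho_i}{3H^2},\quad r_i=\frac{\rho_i}{\rho},\quad \chi=\sum_is_i\Omega_i .
\]
Then $|x|^2+\sum_i\Omega_i=1$, the deceleration parameter is $q=2-3\chi$, and
\begin{equation}
\frac{dx}{dN}=3\Big(\sum_ib_i\Omega_i-\chi x\Big),\qquad
\frac{d\Omega_i}{dN}=6\Omega_i\,(s_i-b_i\cdot x-\chi).
\label{auto}
\end{equation}
The $N$-derivatives of $y$, $\ln H$ and $\ln\rho_i$ are bounded, so every solution exists for all $N\ge0$. Since $H$ does not increase, $t\to\infty$ as $N\to\infty$.

We give the vectors the Minkowski product $\langle v,\tilde v\rangle=s\tilde s-b\cdot\tilde b$. In terms of $X=(N,y)$, $U_i=a^6\rho_i$ and $d\tau=dt/a^3$, equations (\ref{fried}) and (\ref{kg}) read
\begin{equation}
\frac{dX}{d\tau}=P,\quad \frac{dP}{d\tau}=\sum_iU_iv_i,\quad
\frac{d\ln U_i}{d\tau}=6\langle v_i,P\rangle,\quad 3\langle P,P\rangle=\sum_iU_i ,
\label{lor}
\end{equation}
where $P=a^3H(1,x)$. This Lorentz covariant form is familiar from multidimensional cosmology \cite{im}.

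\subsection{The Attractor}
Suppose that the $v_i$ are constant, or that they converge along the solution. In the second case $v_i$ will denote the limit. Let $K$ be the convex hull of the $v_i$, and assume for now that $K$ contains a timelike vector. This is automatic if radiation is present, since its vector is $(1/3,0)$.

Let $v_*=(s_*,b_*)$ maximize $\langle v,v\rangle$ on $K$, and define
\begin{equation}
\mu=\sqrt{\langle v_*,v_*\rangle},\quad x_*=\frac{b_*}{s_*},\quad
\gamma=\frac1{\sqrt{1-|x_*|^2}},\quad \chi_*=s_*(1-|x_*|^2).
\end{equation}
Differentiating along the segment from $v_*$ to $v_i$ gives $\langle v_i,v_*\rangle\le\mu^2$, that is,
\begin{equation}
\delta_i\equiv\gamma\,(\chi_*-s_i+b_i\cdot x_*)\ge0\qquad\text{for all }i.
\label{crit}
\end{equation}
Conversely, suppose that a timelike $v_*\in K$ obeys (\ref{crit}). For any timelike $v\in K$ the reversed Cauchy-Schwarz inequality gives $\mu\sqrt{\langle v,v\rangle}\le\langle v,v_*\rangle\le\mu^2$, with equality throughout only for $v=v_*$. Hence the maximizer is unique, and (\ref{crit}) is a sufficient test for it.

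Let $\mathcal P$ be the set of probability vectors $p$ with $\sum_ip_iv_i=v_*$. We call a component \emph{active} if $p_i>0$ for some $p\in\mathcal P$. Active components have $\delta_i=0$, because $\sum_ip_i\delta_i=0$. We call a component \emph{marginal} if $\delta_i=0$ but it is not active.

For later use we also allow \emph{spectators}. These are further components, not used in forming $K$, whose vectors need not converge but satisfy $\liminf\delta_i(t)>0$. They have weight zero in $\mathcal P$.

\begin{theorem}
For every expanding solution, as $a\to\infty$,
\begin{equation}
\frac{d\varphi}{dN}\to\sigma\equiv\sqrt6\,x_*,\qquad q\to q_*\equiv2-3\chi_*,\qquad {\rm dist}(r,\mathcal P)\to0 .
\end{equation}
For each component other than a spectator,
\begin{equation}
\frac{d\ln\rho_i}{d\ln a}\to\epsilon_i\equiv-6\,(1-s_i+b_i\cdot x_*).
\label{eps}
\end{equation}
\end{theorem}

\noindent{\it Proof.} We boost (\ref{lor}) to the rest frame of $v_*$. There $v_*=(\mu,0)$, $v_i=(\mu-\delta_i,c_i)$ and $X=(T,z)$. The new time $T=\gamma(N-x_*\cdot y)$ satisfies
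\begin{equation}
\gamma(1-|x_*|)\le dT/dN\le\gamma(1+|x_*|).
\label{time}
\end{equation}
The vector $z$ is $y-x_*N$ with its part along $x_*$ stretched by $\gamma$. A probability vector $p$ without weight on the spectators lies in $\mathcal P$ exactly when $\sum p_i\delta_i=0$ and $\sum p_ic_i=0$.

Let a prime denote $d/dT$, let $\xi=z'$, and let a bar denote an average with weights $r_i$. Writing $P=P_T(1,\xi)$, we find from (\ref{lor}) that $|\xi|<1$, that $P'=3P_T(1-|\xi|^2)\bar v$, and that $(\ln U_i)'=6(\mu-\delta_i-c_i\cdot\xi)$. Therefore
\begin{align}
\xi'&=3(1-|\xi|^2)\,[\,\bar c-(\mu-\bar\delta)\xi+o(1)\,],\label{xi}\\
(\ln r_i)'&=6\,[\,\bar\delta-\delta_i+(\bar c-c_i)\cdot\xi\,]+o(1).\label{r}
\end{align}
The $o(1)$ terms come from replacing the convergent vectors by their limits. They are absent for constant couplings.

For $p\in\mathcal P$ define
\begin{equation}
E_p=\sum_ip_i\ln\frac{p_i}{r_i}-\ln(1-|\xi|^2).
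\label{E}
\end{equation}
The sum is a relative entropy, so both terms are nonnegative. The function $e^{E_p}$ is a many-component version of the monotonic functions in \cite{alu}, which come from Uggla's Hamiltonian method \cite{uggla}. On differentiating (\ref{E}), the terms in $\bar c\cdot\xi$ cancel, and we obtain
\begin{equation}
E_p'=-D+o(1),\qquad D=6\mu|\xi|^2+6\bar\delta\,(1-|\xi|^2).
\label{diss}
\end{equation}
The error is uniform in $p$, and $D\ge0$ at late times. We will show that $G=\inf_{p\in\mathcal P}E_p$ tends to zero.

Suppose that $T_k\to\infty$ and $\int_{T_k}^{T_k+1}D\,dT\to0$. Both $\xi$ and $r$ have bounded derivatives. Hence, uniformly on these intervals, $\xi\to0$, and $r_i\to0$ for the spectators and for all $i$ with $\delta_i>0$. By (\ref{r}), $r'\to0$ uniformly as well. Integrating (\ref{xi}) over each interval then gives $\bar c(T_k)\to0$. Thus every limit point $p$ of $r(T_k)$ lies in $\mathcal P$, and $E_p(T_k)\to0$ along the corresponding subsequence. It follows that $G(T_k)\to0$.

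Consequently, for each $\alpha>0$ there is an $\alpha_1>0$ such that, at all late times,
\[
G(T)\ge\alpha\quad\Longrightarrow\quad\int_T^{T+1}D\ge2\alpha_1 .
\]
Take $T$ so large that the error in (\ref{diss}) is below $\min(\alpha,\alpha_1)$. During a unit step $G$ then rises by at most $\alpha$, and it falls by at least $\alpha_1$ if it starts at or above $\alpha$. Since $G$ is finite and nonnegative, it eventually drops below $\alpha$, and afterwards it stays below $3\alpha$. Hence $G\to0$.

This gives $\xi\to0$, which means $x\to x_*$. By Pinsker's inequality it also gives ${\rm dist}(r,\mathcal P)\to0$. Then $\chi=(1-|x|^2)\sum s_ir_i\to\chi_*$, and (\ref{eps}) follows from (\ref{kg}). $\Box$

\medskip
If the couplings are constant and $K$ contains no timelike vector, then $q\to2$. To see this, separate $K$ from the open future cone. This gives $u=(1,x_0)$ with $|x_0|\le1$ and $\langle u,v_i\rangle\le0$ for all $i$. By (\ref{lor}), $a^3H(1-x_0\cdot x)$ does not increase, whereas $d\ln(a^3H)/dN=3\chi\ge0$. If $a^3H$ is bounded, then $\chi$ is integrable and has a bounded derivative, so $\chi\to0$. Otherwise $x_0\cdot x\to1$, so $|x|\to1$ and again $\chi\to0$. In both cases $\rho_i\le3H^2=a^{-6+o(1)}$.

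\subsection{The Power Law}
We now ask how accurately the relation $\varphi=\sigma\ln a$ holds. Let the couplings be constant, with a timelike vector in $K$. Put $\Delta=\varphi-\varphi_0-\sigma N$, so that
\begin{equation}
\rho_i=\rho_{0i}\,a^{\epsilon_i}\,e^{-\sqrt6\,b_i\cdot\Delta}.
\end{equation}
Let $E_0$ be the initial value of any $E_p$. Since
\[
1-|\xi|^2=\frac{(1-|x|^2)(1-|x_*|^2)}{(1-x_*\cdot x)^2},
\]
$E_0$ depends on the initial $r_i$ and $x$, but not on the overall energy scale.

\begin{theorem}
Every expanding solution has the following properties.
\begin{enumerate}
\item[(a)] For all $N\ge0$, $\ |\Delta|^2\le E_0N/[s_*(1-|x_*|)]$.
\item[(b)] As $N\to\infty$, $\Delta=O(\ln N)$.
\item[(c)] If no component is marginal, then $\Delta$ converges, so each $\rho_i/a^{\epsilon_i}$ has a finite positive limit. If some component is marginal, then $\limsup|\Delta|/\ln N>0$.
\end{enumerate}
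\end{theorem}

\noindent{\it Proof.} By (\ref{diss}), $\int_0^\infty D\,dT\le E_0$. Hence
\[
|\Delta|^2\le6|z|^2\le6T\int_0^T|\xi|^2\le E_0T/\mu .
\]
Together with (\ref{time}) and $\mu=s_*/\gamma$, this proves (a).

For (b) and (c) it suffices to study $z(T)$. We adapt an argument for damped motion in a convex potential \cite{alv}, with a comparison point of the kind used in \cite{jt}. The function
\[
F(T,z)=\ln\sum_i\rho_{0i}\,e^{-6(\delta_iT+c_i\cdot z)}
\]
is convex in $z$. Along the solution $r_i=\rho_{0i}e^{-6(\delta_iT+c_i\cdot z)-F}$ and $\partial_zF=-6\bar c$.

Let $F_A(z)$ be the same expression with only the active terms. Some $p\in\mathcal P$ is positive on all active components, and $\sum p_ic_i=0$. So $F_A$ is coercive on the span of the active $c_i$. It is constant in the orthogonal directions, and therefore attains its minimum $F_0$ at some point $\zeta_0$. Note that $F\ge F_A\ge F_0$.

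The active $c_i$ are those on the smallest face of the polytope ${\rm conv}\{c_i:\delta_i=0\}$ that contains the origin. Every face of a polytope is exposed, so there is a vector $\eta$ with $c_i\cdot\eta=0$ for active $i$ and $c_i\cdot\eta\ge1$ for marginal $i$. If no component is marginal we take $\eta=0$.

Equation (\ref{xi}) can be written as
\begin{equation}
\xi'+3\mu\xi=3(1-|\xi|^2)\,\bar c+\tfrac12D\,\xi .
\label{xi2}
\end{equation}
For a fixed point $\zeta$ of $z$-space, let $W=\xi\cdot(z-\zeta)+\frac32\mu|z-\zeta|^2$ and $h(T)=F(T,\zeta)-F_0\ge0$. Convexity gives $6\bar c\cdot(z-\zeta)\le F(T,\zeta)-F(T,z)\le h$. So (\ref{xi2}) implies
\begin{equation}
W'\le|\xi|^2+\tfrac12h+\tfrac12D\,|z-\zeta| .
\label{W}
\end{equation}

Fix $T_1\ge3$ and choose $\zeta=\zeta_0+\eta\ln T_1$. Below, $C$ denotes constants independent of $T_1$. If $\delta$ is the least positive $\delta_i$, then
\[
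h\le\ln\big(1+CT_1^{-6}+CT_1^{C}e^{-6\delta T}\big),
\]
the last term being absent if all $\delta_i$ vanish. Hence $\int_0^{T_1}h\le C\ln^2T_1$. We also have $W(0)\le C\ln^2T_1$. Let $M$ be the maximum of $|z-\zeta|$ on $[0,T_1]$. Integrating (\ref{W}) up to the time of this maximum gives
\[
\tfrac32\mu M^2-M\le C\ln^2T_1+\tfrac12E_0M .
\]
Thus $M\le C\ln T_1$, which proves (b).

Suppose that no component is marginal. Then $\zeta=\zeta_0$, $h$ is integrable on $[0,\infty)$, and the same estimate shows that $z$ is bounded. The right side of (\ref{W}) is now integrable, so $W$ converges. As $\xi\to0$, the distance $|z-\zeta_0|$ converges, and this holds for every minimizer $\zeta_0$ of $F_A$. By Theorem 1, $\bar c\to0$. The inactive terms of $F$ decay exponentially, so any limit point of $z$ is a critical point of $F_A$, and hence a minimizer. Taking it as $\zeta_0$ shows that $z$ converges.

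Finally, let $j$ be marginal and suppose that $z=o(\ln T)$. Then $r_j\ge T^{-1/2}$ at late times. Moreover $\eta\cdot\bar c\ge r_j-C\bar\delta$, while $D$ and $(1-|\xi|^2)\bar\delta$ are integrable. Multiplying (\ref{xi2}) by $\eta$ and integrating shows that $\eta\cdot z$ grows at least like $T^{1/2}$. This is a contradiction. $\Box$

\subsection{Decay of the Vacuum}
Let $\rho_{\rm vac}$ be the total density of the components with $s_i=1$, namely the vacuum sectors and the potential. Let $b_0$ be the point nearest to the origin in the convex hull of their $b_i$, and put $d=|b_0|$. For constant couplings, \emph{$\rho_{\rm vac}$ tends to zero if and only if $d>0$, whatever the initial data and whatever other matter is present.}

Indeed, if $d=0$ there are weights on these components with $\sum p_ib_i=0$. The product $\prod\rho_i^{p_i}$ is then constant, and it bounds $\rho_{\rm vac}$ from below. Now let $d>0$. If $K$ has no timelike vector, we have seen that all densities decay. Otherwise $v_*\ne(1,0)$, so $\chi_*<1$. Applying (\ref{crit}) to $(1,b_0)\in K$ gives
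\begin{equation}
|x_*|^2\le1-\chi_*\le b_0\cdot x_*\le d\,|x_*|,\qquad\text{hence}\qquad b_0\cdot x_*\le d^2 .
\label{chain}
\end{equation}
The exponent of $\rho_{\rm vac}$ is $\epsilon_{\rm vac}=-6\min_{s_i=1}b_i\cdot x_*$. By (\ref{crit}) and (\ref{chain}),
\begin{equation}
-6d^2\le\epsilon_{\rm vac}\le-2(1+q_*)<0 .
\end{equation}
For a single vacuum sector and $V=0$ we have $6d^2=16|\beta|^2$. No choice of additional matter can sustain a faster decay.

For one field, the convergence of the couplings assumed in Theorem 1 can be checked in advance. Take a vacuum sector, a potential, and fluids with constant $\omega_j>-1$. Suppose that the $v_i(\varphi)$ are bounded and have limits as $\varphi\to+\infty$. Suppose also that $V_{\rm eff}=V+\rho_\Lambda$ falls from $+\infty$ to $0$ with $dV_{\rm eff}/d\varphi<0$. Then $\varphi\to+\infty$ on every solution, by a standard argument \cite{rendall}. If $H\to0$, this follows from $V_{\rm eff}\le3H^2$. If $H\to H_\infty>0$, then by (\ref{fried}) the quantity $\dot\varphi^2+\sum_j\rho_j$ is integrable. Its derivative is bounded, so it tends to zero. Then $V_{\rm eff}\to3H_\infty^2$, so $\varphi$ has a finite limit and $\ddot\varphi$ has a positive limit. This contradicts $\dot\varphi\to0$.

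The exponent $\epsilon$ of $\rho_\Lambda$ can now be read off from the test (\ref{crit}).
\begin{itemize}
\item Take the model of \cite{b18} with limiting values $\beta<0$ and $\lambda>0$, and add radiation and uncoupled dust. Let $\lambda_0=\min(\lambda,4|\beta|)$. For $\lambda_0^2\le3$ we have $v_*=(1,\lambda_0/\sqrt6)$. Otherwise $v_*$ mixes this vector, with weight $3/(2\lambda_0^2-3)$, and that of dust. Thus
\[
\sigma=\min(\lambda_0,3/\lambda_0),\qquad\epsilon=-4|\beta|\,\sigma .
\]
\item In $R^\nu$ gravity with $\nu>2$, a vacuum, radiation and coupled dust, $v_*$ is the vector of the potential and all other $\delta_i$ are positive. Every solution has $\rho_\Lambda\sim{\rm const}\times a^\epsilon$ with $\epsilon=-\frac43(\nu-2)/(\nu-1)$. This is the rate found at the stable fixed point of the matter-free model in \cite{b26}.
\item In BD theory with $V=0$, a vacuum, radiation and coupled dust, the three vectors are collinear. Maximizing along their segment gives
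\[
\epsilon=-\min\Big(\frac{8}{2\omega_{BD}+3},\,4\Big).
\]
The logarithmic correction of Theorem 2 occurs only at $\omega_{BD}=-1/2$.
\end{itemize}

Theorem 2(a) bounds the relaxation from both sides at all times. An upper bound holds under much weaker assumptions, with no convergence of the couplings.

\begin{theorem}
Let the couplings be arbitrary, and let all components have nonnegative density and obey the null energy condition. Suppose that some vacuum sector or potential term $k$ satisfies $|\partial_\varphi\ln\rho_k|\le\lambda$, and let $L=-\ln\Omega_k(0)$. Then the length $\ell$ of the path of $\varphi$ during $N$ e-folds obeys
\begin{equation}
\ell^2\le N(\lambda\ell+L).
\label{len}
\end{equation}
Hence any vacuum sector with $|\beta|\le B$ satisfies
\begin{equation}
\ln\frac{\rho_{0\Lambda}}{\rho_\Lambda}\le2B\Big(\lambda N+\sqrt{\lambda^2N^2+4LN}\Big).
\label{ft}
\end{equation}
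\end{theorem}

\noindent{\it Proof.} The null energy condition gives $-d\ln H^2/dN\ge|d\varphi/dN|^2$. Using $\Omega_k\le1$ and the Cauchy-Schwarz inequality,
\[
L\ge\ln\frac{\Omega_k(N)}{\Omega_k(0)}\ge\int_0^N\Big|\frac{d\varphi}{dN}\Big|^2dN-\lambda\ell\ge\frac{\ell^2}{N}-\lambda\ell .
\]
Solving for $\ell$ and using $\ln(\rho_{0\Lambda}/\rho_\Lambda)\le4B\ell$ gives (\ref{ft}). $\Box$

\medskip
For $\lambda^2<6$, the power-law solution driven by one exponential has $\ell=\lambda N$, so the growth rate in (\ref{len}) is optimal. Choosing $k$ to be the vacuum itself gives $\ln(\rho_{0\Lambda}/\rho_\Lambda)\le16B^2N+L$.

To compare with \cite{b26}, note that (\ref{len}) implies $\ell\le(c^2N+L)/(2c-\lambda)$ for every $c>\lambda/2$. The second entry in Eq.~(62) of \cite{b26} has this form with the fixed choice $c=4|\beta|$, and so it grows faster than the true rate. For $R^\nu$ gravity with $\nu>2$ and an initial potential fraction $0.0099$, that paper bounds the suppression in $60$ e-folds by $47.7$ decades. It also requires about $76$ e-folds for $60$ decades. With $\lambda<\sqrt{2/3}$ from (\ref{fr}) and $L=4.615$, Theorem 3 gives less than $38.4$ decades and more than $97$ e-folds. These figures hold for any initial velocity and in the presence of matter.

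\subsection{Deceleration and Coincidence}
Consider constant couplings with a timelike vector in $K$. At a critical point of (\ref{auto}) with $|x|<1$, the vector $v=\sum r_iv_i\in K$ satisfies $b=sx$ and $\chi=s(1-|x|^2)$. So $\langle v,v\rangle=\chi^2/(1-|x|^2)$. The attractor is therefore the critical point that maximizes
\begin{equation}
\frac{(2-q)^2}{1-|x|^2}.
\label{rule}
\end{equation}
The conjecture of \cite{stt2} states instead that it minimizes $q$.

The two rules agree when every component has $s_i=1$ or $b_i=0$, as for potentials with uncoupled fluids. If an uncoupled component $j$ is present at a critical point, then $\chi=s_j\le\chi_*$ by (\ref{auto}) and (\ref{crit}). If only components with $s_i=1$ are present, then $x=\sum r_ib_i$, and $\chi=1-|x|^2\le1-d^2\le\chi_*$ by (\ref{chain}). Points with $|x|=1$ have $\chi=0$. This proves the conjecture for that class.

With axions it is false. Take two scalars, one exponential potential and two axions, with the vectors
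\[
v_1=(1;\,1.25,\,-0.55),\quad v_2=(0;\,-0.75,\,0.55),\quad v_3=(0;\,-0.975,\,1.125).
\]
The vector $0.6v_1+0.4v_3=(0.6;\,0.36,\,0.12)$ has $x=(0.6,0.2)$ and $\chi=0.36$. The three values of $s_i-b_i\cdot x$ are $0.36$, $0.34$ and $0.36$, so this vector is $v_*$. By Theorem 1, every expanding solution with $\rho_3>0$ has $-\dot H/H^2\to1.92$. However,
\[
x=(1/2,0),\qquad\Omega_1=\Omega_2=3/8,\qquad\Omega_3=0
\]
is also a critical point of (\ref{auto}). It is an exact power-law solution of the same theory, with the second axion at rest, and it has the smaller value $-\dot H/H^2=1.875$.

An accelerating attractor also removes anisotropy, which extends the no-hair theorems of \cite{wald,km} to the present models. Consider an initially expanding Bianchi universe of any type except IX, with untilted fluids and mean scale factor $a$. Its spatial curvature satisfies ${}^{(3)}R\le0$ \cite{wald}. With $\Sigma_{ab}$ the shear, equations (\ref{fried}) and (\ref{kg}) hold after adding one component with
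\[
\rho_G=\tfrac12\Sigma_{ab}\Sigma^{ab}-\tfrac12{}^{(3)}R,\qquad s_G\,\rho_G=-\tfrac13{}^{(3)}R,\qquad b_G=0 .
\]
Its continuity equation follows by differentiating the constraint. Since $0\le s_G\le2/3$, it is a spectator whenever $q_*<0$. Theorem 1 then applies unchanged, and the shear and curvature become negligible compared with $H^2$.

We finally turn to the coincidence problem. Dust can keep a nonzero share of the energy only if it is active, which requires $-b_m\cdot x_*=\chi_*-1/2$. Since $|x_*|^2\le1-\chi_*$, an accelerating attractor of this kind needs
\begin{equation}
|\beta_m|^2\ge\frac{(1-2q_*)^2}{2(1+q_*)}>\frac12 .
\end{equation}
The need for a strong coupling is known for one field \cite{amen}, and we see that additional fields or sectors cannot evade it. In particular, the couplings of $f(R)$ gravity and of BD theory with $\omega_{BD}\ge-1$ are too weak.

\section{Conclusion}
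We have shown that the late-time behavior of conformally coupled vacuum energy is governed by a single vector, the longest timelike vector in the convex hull of the components. It fixes $\sigma$, $\epsilon$ and the deceleration parameter for all expanding initial data. For constant couplings, the total vacuum energy decays exactly when the origin lies outside the convex hull of the vacuum and potential couplings. The linear relation between $\varphi$ and $\ln a$ holds up to a convergent remainder, unless a marginal component produces a correction of order $\ln\ln a$. The same vector gives the selection rule (\ref{rule}), which replaces the rule of least deceleration.

The analysis assumes homogeneity, positive energy densities and a flat field space apart from the axion couplings. It does not address local tests of gravity. Moreover, the quantity that decays is $\rho_\Lambda/M_p^4$. Particle masses in the same sector scale as $A$, so the ratio of $\rho_\Lambda$ to their fourth power is unchanged. Our results therefore describe what this mechanism can achieve, but they do not by themselves solve the cosmological constant problem.

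\begin{thebibliography}{99}
\bibitem{wein} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{dolgov} A. D. Dolgov, in {\it The Very Early Universe} (Cambridge University Press, 1983); L. H. Ford, Phys. Rev. D {\bf 35}, 2339 (1987).
\bibitem{b18} Y. Bisabr, {\it Gravitational Coupling and the Cosmological Constant}, arXiv:1803.03703.
\bibitem{b26} Y. Bisabr, {\it Finite-Time Bounds on Conformal Vacuum Energy Relaxation in Scalar-Tensor Gravity}, arXiv:2610.15636.
\bibitem{clw} E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D {\bf 57}, 4686 (1998).
\bibitem{amen} C. Wetterich, Astron. Astrophys. {\bf 301}, 321 (1995); L. Amendola, Phys. Rev. D {\bf 62}, 043511 (2000).
\bibitem{abn} L. Amendola, T. Barreiro and N. J. Nunes, arXiv:1407.2156.
\bibitem{st} J. Sonner and P. K. Townsend, Phys. Rev. D {\bf 74}, 103508 (2006).
\bibitem{alu} A. Alho, W. C. Lim and C. Uggla, {\it Cosmological global dynamical systems analysis}, arXiv:2201.07596.
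\bibitem{stt1} G. Shiu, F. Tonioni and H. V. Tran, Phys. Rev. D {\bf 108}, 063528 (2023), arXiv:2306.07327.
\bibitem{stt2} G. Shiu, F. Tonioni and H. V. Tran, {\it Analytic bounds on late-time axion-scalar cosmologies}, arXiv:2406.17030. The conjecture is in the part titled ``A speculation''.
\bibitem{stt3} G. Shiu, F. Tonioni and H. V. Tran, {\it Long-lived SEC violation via DM/DE couplings}, arXiv:2506.19914.
\bibitem{sf} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. {\bf 82}, 451 (2010).
\bibitem{bd} C. Brans and R. H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).
\bibitem{im} V. D. Ivashchuk and V. N. Melnikov, Class. Quantum Grav. {\bf 12}, 809 (1995).
\bibitem{uggla} C. Uggla, Ch.~10 of {\it Dynamical Systems in Cosmology}, eds. J. Wainwright and G. F. R. Ellis (Cambridge University Press, 1997); J. M. Heinzle and C. Uggla, Class. Quantum Grav. {\bf 27}, 015009 (2010).
\bibitem{alv} F. Alvarez, SIAM J. Control Optim. {\bf 38}, 1102 (2000).
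\bibitem{jt} Z. Ji and M. Telgarsky, {\it Risk and parameter convergence of logistic regression}, arXiv:1803.07300.
\bibitem{rendall} A. D. Rendall, Class. Quantum Grav. {\bf 21}, 2445 (2004).
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{km} Y. Kitada and K. Maeda, Class. Quantum Grav. {\bf 10}, 703 (1993).
\end{thebibliography}

\end{document}
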